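\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[mathscr]{euscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\X}{\mathscr X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\newtheorem*{AAA}{Theorem A}
\newtheorem*{BBB}{Theorem B}
\newtheorem*{CCC}{Theorem C}
\numberwithin{equation}{section}

\title[Ring-type blow-ups in all dimensions]{Ring-type blow-ups of singular perturbation problems in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification. Primary 35R35, 35B25, 35N25, 53C42.\\
Keywords: Singular perturbation problem, Alt--Caffarelli cone, support function, Codazzi tensor, constant rank theorem.}

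\begin{document}

\begin{abstract}
We prove a Bernstein type theorem, valid in every dimension, for the blow-ups $u_0$ of limits of the singular perturbation problem $\Delta u_\e=\beta_\e(u_\e)$. If $\{u_0\le0\}$ is the union of two convex sets, then $u_0$ is either one dimensional or, up to extra variables, an axially symmetric Alt--Caffarelli cone. No regularity, symmetry or stability is assumed. The hypothesis always holds in $\R^2$, and in $\R^3$ it holds for the blow-ups of disk and ring type. Thus the theorem extends the classification results of Karakhanyan and Parise--Zhu to all dimensions. The proof has two steps. First we show that between two convex cones the gradient of $u_0$ parametrizes a hypersurface with exactly one negative radius of curvature. Then we construct a vector field on this hypersurface which is tangent to the boundary and has nonpositive divergence. In dimensions $N\ge4$ this forces rotational symmetry.
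\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider the solutions of the combustion equation
\begin{equation}\label{pde}\tag{$\mathcal P_\e$}
\Delta u_\e=\beta_\e(u_\e),\qquad |u_\e|\le1\qquad\text{in }B_1\subset\R^N,
\end{equation}
where $\beta_\e(t)=\frac1\e\beta(\frac t\e)$ and $\beta$ is a smooth function with
\[
\beta>0\text{ in }(0,1),\qquad \beta=0\text{ elsewhere},\qquad \int_0^1\beta=M.
\]
Along a sequence $\e_j\to0$ they converge locally uniformly to a Lipschitz function $u$. This function is a stationary point of the Alt--Caffarelli functional in a weak sense, but in general it is not a minimizer. Every blow-up $u_0$ of $u$ at a point of $\p\{u>0\}$ is homogeneous of degree one, so $u_0=rg(\sigma)$ with $\sigma\in\Sp^{N-1}$.

Karakhanyan \cite{K} studied these blow-ups in two and three dimensions. In $\R^2$ they depend on one variable \cite[Theorem A]{K}. In $\R^3$ they are smooth away from the origin and bounded by convex cones \cite[Section 5]{K}, and
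\[
\X(\sigma)=g(\sigma)\sigma+\na_{\Sp^{N-1}}g(\sigma)=\na u_0(\sigma)
\]
parametrizes a branched minimal surface which meets a sphere orthogonally. Theorem C of \cite{K} states that $u_0$ is a half-plane solution if $\{g>0\}$ is a disk, and the Alt--Caffarelli cone if $\{g>0\}$ is a ring. Our aim is to carry this classification to all dimensions.

The Alt--Caffarelli cone has an analogue in $\R^m$ for each $m\ge3$. Write $x_m=r\sin\theta$, let $G$ solve
\begin{equation}\label{ode}
G''-(m-2)\tan\theta\,G'+(m-1)G=0,\qquad G(0)=1,\quad G'(0)=0,
\end{equation}
and let $\theta_m\in(0,\frac\pi2)$ be its first zero. We put
\[
U_m(x)=\frac{rG(\theta)}{|G'(\theta_m)|}\quad\text{if }|\theta|<\theta_m,\qquad U_m(x)=0\quad\text{otherwise}.
\]
The zero set of $U_m$ is a pair of opposite circular cones. Our main result is the following.

\begin{AAA}
Let $N\ge2$, let $u$ be a limit of solutions of \eqref{pde}, and let $u_0\not\equiv0$ be a blow-up of $u$ at a free boundary point. Then $\{u_0\le0\}$ is the union of two convex sets if and only if, after a rotation, $u_0$ is one of the following functions:
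\begin{itemize}
\item[(1)] the half-plane solution $\sqrt{2M}\,x_1^+$;
\item[(2)] a wedge $\alpha|x_1|$, with $0<\alpha\le\sqrt{2M}$;
\item[(3)] a two-plane solution $\alpha x_1^+-\bar\alpha x_1^-$, with $\alpha,\bar\alpha>0$ and $\alpha^2-\bar\alpha^2=2M$;
\item[(4)] the cone $\sqrt{2M}\,U_m(x_1,\dots,x_m)$, with $3\le m\le N$.
\end{itemize}
\end{AAA}

The two convex sets may touch, overlap or have empty interior, and nothing is assumed about their boundaries. The hypothesis is automatic for $N=2$, and for $N=3$ it covers the disk and ring cases above. The theorem also shows that the singular set of such a blow-up is empty or a linear subspace of dimension at most $N-3$.

The next two results concern smooth domains $\Omega\subset\Sp^{N-1}$ and solutions $g\in C^\infty(\overline\Omega)$ of
\begin{equation}\label{eig}
\Delta_{\Sp^{N-1}}g+(N-1)g=0,\quad g>0\quad\text{in }\Omega,\qquad g=0\quad\text{on }\p\Omega.
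\end{equation}
Where $\X$ is an immersion, $g$ is the support function of a hypersurface whose radii of curvature add up to zero. This hypersurface is pointed out in \cite{K} as the higher dimensional substitute for the capillary surface. If it has no singular points, then convexity need not be assumed.

\begin{BBB}
Let $N\ge4$ and let $g$ solve \eqref{eig} with $|\na g|=\sqrt{2M}$ on $\p\Omega$. Suppose that $\Omega$ is homeomorphic to $\Sp^{N-2}\times(0,1)$, or merely that $\Sp^{N-1}\setminus\Omega$ is disconnected. If $\X$ is an immersion of $\Omega$, then $rg=\sqrt{2M}\,U_N$ after a rotation.
\end{BBB}

Rotational symmetry persists if the two boundary components of the hypersurface lie on different concentric spheres.

\begin{CCC}
Let $N\ge4$. Let $K_1,K_2\subset\Sp^{N-1}$ be disjoint smooth convex bodies with positive principal curvatures, each contained in an open hemisphere. Suppose that $g$ solves \eqref{eig} in $\Omega=\Sp^{N-1}\setminus(K_1\cup K_2)$, and that $|\na g|$ is constant on each $\p K_i$. Then $K_1$ and $K_2$ are round caps with antipodal centers, and $g$ is rotationally symmetric.
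\end{CCC}

The main new tool is a pointwise divergence inequality for the radii of curvature, Proposition \ref{prop-div}. It takes the place of the Hopf differential. The vector field involved vanishes identically when $N=3$, so this mechanism is specific to $N\ge4$.

\subsection*{Related works}
In $\R^3$ the disk case rests on Nitsche's theorem \cite{N}. The ring case is equivalent to the critical catenoid conjecture for free boundary minimal annuli, see \cite{EM,HKM}. A moving plane argument for it is sketched in \cite{K}, and Espinar and Mar\'in \cite{EM} proved it when $g$ has infinitely many maximum points. The conjecture was settled by Parise and Zhu \cite{PZ}; see also \cite{So}. We use their theorem for $m=3$ in Theorem A, and we claim nothing new for $N\le3$. In higher dimensions axial symmetry is known for non-homogeneous solutions with two asymptotically flat ends \cite{FFS,LWWY}. There the flat ends allow one to start moving planes, which is not the case for cones.

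Our proofs apply to all homogeneous stationary solutions, and in that class the hypotheses cannot simply be dropped. Hines, Kolesar and McGrath \cite{HKM} constructed cones in $\R^3$ whose zero set is a union of many convex sets. There are also cones with two nonconvex zero components, which come from isoparametric foliations \cite{Sh,FTZ}. The simplest is the cone over the tubular neighborhood of the Clifford torus in $\Sp^3$ with first eigenvalue $3$. We do not settle the purely topological question, namely whether for $N\ge4$ every link homeomorphic to a ball or to $\Sp^{N-2}\times(0,1)$ is rotationally symmetric.

Several of our tools are classical. Lemma \ref{lem-GW} is due to Gleason and Wolff \cite{GW}. The combination of a deformation with a constant rank argument goes back to Caffarelli and Friedman \cite{CF}. Jerison and Savin \cite{JS} used functions of the Hessian eigenvalues, and their normal derivatives on the free boundary, to study stable cones. Integrating a pointwise inequality to solve an overdetermined problem is in the spirit of Weinberger \cite{Wb}. The general theory of the limits of \eqref{pde} is developed in \cite{CLW,W,KW}.

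\smallskip
Section 2 fixes the notation. Section 3 contains the divergence inequality. In Section 4 we determine the signature of the Hessian between two convex cones. Theorems B and C are proved in Section 5, and Theorem A in Section 6. The known results that we need are stated in the Appendix.

\section{Notation}
We write $n=N-1$ and $k=N-2$. Domains are connected. After dividing $u_0$ by $\sqrt{2M}$ we may take $2M=1$. For functions and tensors on $\Sp^n$, the operators $\na$, $\dv$ and $\Delta$ are those of the round metric.

If $\Delta g+ng=0$, we set
\[
A=\na^2g+gI=d\X .
\]
This is the restriction of $D^2(rg)$ to the tangent spaces of $\Sp^n$, and its eigenvalues are the radii of curvature of $\X$. It is a trace-free Codazzi tensor, so $A_{abc}=\na_cA_{ab}$ is totally symmetric and trace-free. Commuting derivatives gives the Simons identity
\begin{equation}\label{simons}
\Delta A=nA.
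\end{equation}

We call a symmetric matrix \emph{Lorentzian} if one of its eigenvalues is negative and all the others are positive. When $A$ is Lorentzian we write its eigenvalues as
\[
\la_0=-\mu,\qquad \la_1,\dots,\la_k>0,\qquad \mu=\la_1+\dots+\la_k,
\]
with orthonormal eigenvectors $e=e_0,e_1,\dots,e_k$. The indices $a,b,c$ start from $0$, and the indices $i,j$ start from $1$. Since $\la_0$ is simple, $\mu$ is smooth, and so is $e$, locally and up to sign. Differentiating $Ae=-\mu e$ gives
\begin{equation}\label{de}
\na_c\mu=-A_{00c}=\sum_iA_{iic},\qquad \langle\na_ce,e_i\rangle=-\frac{A_{0ic}}{\mu+\la_i}.
\end{equation}
The other eigenvectors will never be differentiated.

\section{A divergence inequality for the radii of curvature}
Where $A$ is Lorentzian we define
\begin{equation}\label{J}
P=\log(\la_1\cdots\la_k)=\log\frac{|\det A|}{\mu},\qquad J=\na P+n\big((\dv e)e-\na_ee\big).
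\end{equation}
The field $J$ does not depend on the sign of $e$, so it is smooth and globally defined. By \eqref{de} its components are
\begin{equation}\label{Jcomp}
J_0=\sum_i\Big(\frac1{\la_i}-\frac n{\mu+\la_i}\Big)A_{ii0},\qquad
J_i=\sum_j\frac{A_{jji}}{\la_j}+\frac{nA_{00i}}{\mu+\la_i}.
\end{equation}

\begin{prop}\label{prop-div}
Let $n\ge3$. Suppose that $\Delta g+ng=0$ in an open subset of $\Sp^n$ where $A$ is Lorentzian. Then
\[
\dv\big(\mu^{2k/n}J\big)\le0 .
\]
If equality holds throughout an open set, then $\la_1=\dots=\la_k$ in that set.
\end{prop}

\begin{proof}
\textbf{Step 1: the divergence.} From \eqref{simons} and the second variation formulas for a determinant and for a simple eigenvalue we get
\[
\Delta\log|\det A|=n^2-\sum_{a,b,c}\frac{A_{abc}^2}{\la_a\la_b},\qquad
\Delta\log\mu=n+\sum_{i,c}\frac{2A_{0ic}^2}{\mu(\mu+\la_i)}-\sum_c\frac{A_{00c}^2}{\mu^2}.
\]
Subtracting,
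\begin{equation}\label{lapP}
\Delta P=nk-\sum_{i,j,c}\frac{A_{ijc}^2}{\la_i\la_j}+\sum_{i,c}\frac{2A_{0ic}^2}{\la_i(\mu+\la_i)}.
\end{equation}
The Ricci identity gives $\dv((\dv e)e-\na_ee)=(\dv e)^2-\tr(\na e\circ\na e)-\operatorname{Ric}(e,e)$. By \eqref{de} this reads
\begin{equation}\label{divV}
\dv\big((\dv e)e-\na_ee\big)=\Big(\sum_i\frac{A_{0ii}}{\mu+\la_i}\Big)^2-\sum_{i,j}\frac{A_{0ij}^2}{(\mu+\la_i)(\mu+\la_j)}-k.
\end{equation}
The constant terms cancel in $\dv J$. Hence, with $s=2k/n$,
\[
Q:=\mu^{-s}\dv(\mu^sJ)=\dv J+s\,\mu^{-1}\langle J,\na\mu\rangle
\]
is a quadratic form in $\na A$. It does not change if $g$ is multiplied by a positive constant. So at the point under consideration we may assume that $\mu=\sum\la_i=1$.

We split $Q=Q_*+Q_0+Q_1+\dots+Q_k$. Here $Q_*$ contains the $A_{abc}$ with three distinct indices, and $Q_c$ contains the variables $A_{aac}$, $0\le a\le k$.

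\smallskip
\textbf{Step 2: distinct indices.} The form $Q_*$ is diagonal. If no index is $0$, the coefficient is negative by \eqref{lapP}. For $i<j$ the coefficient of $A_{0ij}^2$ is
\[
-\frac2{\la_i\la_j}+\frac2{\la_i(1+\la_i)}+\frac2{\la_j(1+\la_j)}-\frac{2n}{(1+\la_i)(1+\la_j)}<\frac{2(\la_i+\la_j-1)}{\la_i\la_j}\le0 .
\]
Thus $Q_*$ is negative definite.

\smallskip
\textbf{Step 3: the form $Q_0$.} Write $A_{ii0}=\la_i(1+\la_i)z_i$ and $\bar z=\sum\la_iz_i$. Then $J_0=\sum z_i-k\bar z$ and $\na_0\mu=\bar z+\sum\la_i^2z_i$. Therefore
\[
Q_0=-\sum_i(1+k\la_i^2)z_i^2+n\bar z^2+s\Big(\sum_iz_i-k\bar z\Big)\Big(\bar z+\sum_i\la_i^2z_i\Big).
\]
Put $z_i=\bar z+\delta_i$, so that $\sum\la_i\delta_i=0$, and let
\[
d=\sum_i\delta_i,\qquad h=\sum_i\la_i^2\delta_i,\qquad p=k\sum_i\la_i^2-1\in[0,k-1].
\]
By the choice of $s$ we have $s(1+\sum\la_i^2)=2+2p/n$. Consequently
\begin{align*}
Q_0&=-p\bar z^2+2\bar z\Big(\frac{pd}n-kh\Big)+\frac{2k}n\,dh-\sum_i(1+k\la_i^2)\delta_i^2\\
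&=-k\sum_i\Big(\la_i\delta_i+\Big(\la_i-\frac1k\Big)\Big(\bar z-\frac dn\Big)\Big)^2-\Big(\sum_i\delta_i^2-\frac{p\,d^2}{n^2}\Big).
\end{align*}
Since $d^2\le k\sum\delta_i^2$ and $pk<n^2$, we get $Q_0\le0$. Equality forces $\delta_i=0$ and $(\la_i-\frac1k)\bar z=0$ for all $i$. So $Q_0$ is negative definite unless $\la_1=\dots=\la_k$.

\smallskip
\textbf{Step 4: the forms $Q_i$.} It suffices to treat $i=1$. Let $\ell=\la_1$; then $0<\ell<1$ because $k\ge2$. Write $A_{jj1}=\la_jt_j$, and define $y$ by
\[
\na_1\mu=-A_{001}=\sum_j\la_jt_j=(1+\ell)y.
\]
Then $J_1=\sum t_j-ny$, and
\[
Q_1=-\sum_jt_j^2-\frac2\ell\sum_{j\ge2}\la_jt_j^2+\frac{2(1+\ell)}\ell\,y^2+s(1+\ell)y\Big(\sum_jt_j-ny\Big).
\]
This time put $t_1=2y+\delta_1$ and $t_j=y+\delta_j$ for $j\ge2$. Again $\sum\la_j\delta_j=0$. With $\kappa=(k\ell-1)/n$ and $d'=\sum_{j\ge2}\delta_j$ we obtain
\[
Q_1=-(k-1)y^2+2y\big(\kappa d'+(1+\kappa)\delta_1\big)-R,\qquad R=\sum_j\delta_j^2+\frac2\ell\sum_{j\ge2}\la_j\delta_j^2 .
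\]
The Cauchy--Schwarz inequality gives $\ell^2\delta_1^2\le(1-\ell)\sum_{j\ge2}\la_j\delta_j^2$. Hence
\[
R\ge\frac{d'^2}{k-1}+\frac{1+\ell}{1-\ell}\,\delta_1^2,\qquad
\big(\kappa d'+(1+\kappa)\delta_1\big)^2\le\Big((k-1)\kappa^2+(1+\kappa)^2\frac{1-\ell}{1+\ell}\Big)R .
\]
Now $1+\kappa=k(1+\ell)/n$ and $1-\kappa=(k(1-\ell)+2)/n$, so
\[
(1+\kappa)^2\frac{1-\ell}{1+\ell}=(1+\kappa)\frac{k(1-\ell)}n<1-\kappa^2\le(k-1)(1-\kappa^2).
\]
The factor in front of $R$ is therefore less than $k-1$, and $Q_1$ is negative definite.

\smallskip
\textbf{Step 5: equality.} We have shown that $Q\le0$. Suppose that $Q=0$ in an open set. On the open subset where the $\la_i$ are not all equal, Steps 2--4 give $\na A=0$. Then \eqref{simons} gives $A=0$ there, so this subset is empty.
\end{proof}

\section{The Hessian between two convex cones}
The free boundary condition is not used in this section. We begin with the inequality of Gleason and Wolff \cite{GW}, and include its short proof.

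\begin{lem}\label{lem-GW}
Let $v$ be harmonic in an open subset of $\R^N$, $N\ge3$, and let $D^2v$ be Lorentzian. Then $\log|\det D^2v|$ is superharmonic.
\end{lem}

\begin{proof}
Diagonalize $D^2v$ at a point and normalize its eigenvalues so that $\la_0=-1$ and $\sum\la_i=1$. We have $-\Delta\log|\det D^2v|=\sum v_{abc}^2/(\la_a\la_b)$. For three distinct indices the total coefficient of $v_{abc}^2$ is $2(\la_a+\la_b+\la_c)/(\la_a\la_b\la_c)\ge0$.

Next fix $c$ and write $v_{jjc}=\la_jt_j$. Then $v_{00c}=-\bar t$, where $\bar t=\sum\la_jt_j$. For $c=0$ these variables contribute
\[
\sum_j(1-2\la_j)t_j^2+\bar t^{\,2}=\sum_{i<j}\la_i\la_j\Big(\frac{t_i^2}{\la_i}+\frac{t_j^2}{\la_j}-(t_i-t_j)^2\Big)\ge0,
\]
since $\la_i+\la_j\le1$. For $c=1$ put $\ell=\la_1$ and $\tau=(1-\ell)^{-1}\sum_{j\ge2}\la_jt_j$. The contribution is
\[
\sum_jt_j^2+\frac2\ell\sum_{j\ge2}\la_jt_j^2-\frac{2-\ell}\ell\,\bar t^{\,2}\ge t_1^2+\frac{2-\ell}\ell(\tau^2-\bar t^{\,2})=\big((1-\ell)t_1-(2-\ell)\tau\big)^2 .
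\]
The other values of $c$ are treated in the same way.
\end{proof}

For convex bodies $E_1,E_2\subset\R^{N-1}$ let $\Omega(E_1,E_2)$ be the complement in $\Sp^n$ of the two cones
\[
\{t(y,1):y\in E_1,\ t\ge0\}\qquad\text{and}\qquad\{t(y,-1):y\in E_2,\ t\ge0\}.
\]
Write its first Dirichlet eigenvalue as $\gamma(\gamma+n-1)$ with $\gamma>0$, and let $\phi>0$ be the eigenfunction with unit $L^2$ norm. Then $v=r^\gamma\phi$ is harmonic. At $r=1$, in a frame whose first vector is radial,
\begin{equation}\label{polar}
D^2v=\begin{pmatrix}\gamma(\gamma-1)\phi&(\gamma-1)\na\phi^{T}\\(\gamma-1)\na\phi&\na^2\phi+\gamma\phi I\end{pmatrix}.
\end{equation}
The function $\det D^2v$ is homogeneous of degree $N(\gamma-2)$. So wherever $D^2v$ is Lorentzian, Lemma \ref{lem-GW} gives
\begin{equation}\label{super}
\Delta_{\Sp^n}\log|\det D^2v|\le N(N-2)(2-\gamma)\le2N^2 .
\end{equation}

\begin{lem}\label{lem-deform}
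Suppose that $E_1,E_2$ are smooth with positive principal curvatures, and that $\gamma>1$. Then $D^2v$ is Lorentzian on $\overline{\Omega(E_1,E_2)}$.
\end{lem}

\begin{proof}
Let $B\subset\R^{N-1}$ be a closed ball centered at $0$ which contains $E_1\cup E_2$. For $t\in[0,1]$ the Minkowski sums $E_i^t=(1-t)E_i+tB$ contain $E_i$, have positive principal curvatures, and depend smoothly on $t$. Denote the corresponding objects by $\Omega_t,\gamma_t,\phi_t,v_t$. Then $\gamma_t\ge\gamma>1$, and $\phi_t$ depends continuously on $t$ in $C^2$ up to the boundary. Let $\mathcal T$ be the set of $t$ for which $D^2v_t$ is Lorentzian on $\overline{\Omega_t}$. It is open in $[0,1]$.

To see that $\mathcal T$ is closed, note that on $\p\Omega_t$ formula \eqref{polar} gives
\[
\det D^2v_t=-(\gamma_t-1)^2|\na\phi_t|^{N}\det\mathrm{II}_t ,
\]
where $\mathrm{II}_t>0$ is the second fundamental form of $\p\Omega_t$ in $\Sp^n$. By Hopf's lemma this is bounded away from zero, uniformly in $t$. Let $\omega$ solve $-\Delta\omega=2N^2$ in $\Omega_0$ with zero boundary values. For $t\in\mathcal T$ the function $\log|\det D^2v_t|+\omega$ is superharmonic in $\Omega_t$, by \eqref{super}. Hence $|\det D^2v_t|$ has a positive lower bound on $\overline{\Omega_t}$ which is independent of $t\in\mathcal T$. So $\mathcal T$ is closed.

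It remains to check that $1\in\mathcal T$; we drop the index $t=1$. Now $\phi$ is an even function of the latitude $\theta$, and $(\cos^k\theta\,\phi')'<0$. So $\phi'\sin\theta<0$ for $\theta\ne0$. Let $\rho$ be the distance to the $x_N$ axis. At $r=1$ we have
\[
v_\rho=\gamma\phi\cos\theta-\phi'\sin\theta>0 ,
\]
and $v_\rho/\rho$ is an eigenvalue of $D^2v$ in the $N-2$ rotational directions. The remaining $2\times2$ block therefore has negative trace. Its first row is $(\gamma-1)(\gamma\phi,\phi')$, which is nonzero and has nonnegative first entry. So the block has negative determinant, and $D^2v$ is Lorentzian. Thus $\mathcal T=[0,1]$.
\end{proof}

\begin{prop}\label{prop-lor}
Let $N\ge3$. Let $C_1,C_2\subset\R^N$ be closed convex cones with nonempty interiors, smooth away from $0$ and containing no line, with $C_1\cap C_2=\{0\}$. If $g$ solves \eqref{eig} in $\Omega=\Sp^n\setminus(C_1\cup C_2)$, then $A$ is Lorentzian in $\Omega$.
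\end{prop}

\begin{proof}
The convex hull of $\Sp^n\cap(C_1\cup-C_2)$ does not contain $0$. So after a rotation $\Omega=\Omega(E_1,E_2)$, with smooth convex bodies $E_i$.

The boundary of $E_1$ has a point with positive principal curvatures. At the corresponding point of $\p\Omega$ the restriction of $A$ to $T\p\Omega$ is $|\na g|\,\mathrm{II}>0$. Since $\tr A=0$, the tensor $A$ is Lorentzian near that point. As $\Omega$ is connected, it suffices to show that the analytic function $f=-g\det A\not\equiv0$ has no zeros in $\Omega$.

Choose smooth bodies $E_i^l\to E_i$ with positive principal curvatures which contain $E_i$ in their interiors. The domains $\Omega(E_1^l,E_2^l)$ exhaust $\Omega$, whose first eigenvalue is $n$. Hence $\gamma_l>1$ and $\gamma_l\to1$. After normalizing $g$, we also have $\phi_l\to g$ in $C^\infty_{loc}(\Omega)$. By Lemma \ref{lem-deform}, \eqref{polar} and \eqref{super},
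\[
f_l:=-\frac{\det D^2v_l}{\gamma_l-1}>0,\qquad\Delta\log f_l\le2N^2,\qquad f_l\to f\quad\text{in }C^\infty_{loc}(\Omega).
\]

Suppose that $f(\sigma_0)=0$. By analyticity there are local coordinates and an integer $q\ge1$ with $\p_1^qf(\sigma_0)\neq0$. Then $|\p_1^qf_l|\ge c>0$ on a fixed cube $D$ about $\sigma_0$, for all large $l$. The elementary sublevel set estimate on lines gives $|D\cap\{f_l<t\}|\le Ct^{1/q}$. So the integrals $\int_D(-\log f_l)^+$ are bounded. Since $\Delta(-\log f_l)\ge-2N^2$, the mean value inequality bounds $-\log f_l(\sigma_0)$ from above. This contradicts $f_l(\sigma_0)\to0$.
\end{proof}

\section{Proof of Theorems B and C}
In this section $n\ge3$, $g$ solves \eqref{eig}, and $|\na g|$ is constant on each component of $\p\Omega$. These constants are positive by Hopf's lemma.

\subsection{The boundary identity}
Consider a component on which $|\na g|=\alpha$, and let $\nu=\na g/\alpha$ be the inward normal. Differentiating $|\na g|^2=\alpha^2$ and $\na g=\alpha\nu$ in a tangential direction $\tau$ gives
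\[
A(\nu,\tau)=0,\qquad \na_\tau\nu=\alpha^{-1}A\tau .
\]
So $\nu$ is an eigenvector of $A$. Call its eigenvalue $-\mu$, and let $\la_i,e_i$ be the tangential eigenvalues and eigenvectors. Differentiating $A\nu=-\mu\nu$ in the direction $e_i$, and taking the $e_i$ component, we obtain
\begin{equation}\label{bdry}
\na A(e_i,e_i,\nu)=-\alpha^{-1}\la_i(\mu+\la_i).
\end{equation}

\begin{prop}\label{prop-rigid}
Suppose that $A$ is Lorentzian on $\overline\Omega$ and that $A(\nu,\nu)<0$ on $\p\Omega$. Then, after a rotation, $\Omega$ is a band $\{\theta_-<\theta<\theta_+\}$ and $g$ depends only on the latitude $\theta$. If $|\na g|=1$ on all of $\p\Omega$, then $rg=U_N$.
\end{prop}

\begin{proof}
On $\p\Omega$ we may take $e=\nu$. By \eqref{Jcomp} and \eqref{bdry},
\[
\langle J,\nu\rangle=-\alpha^{-1}\sum_i(\mu+\la_i-n\la_i)=-\alpha^{-1}(k+1-n)\mu=0 .
\]
Therefore $\int_\Omega\dv(\mu^{2k/n}J)=0$, and Proposition \ref{prop-div} gives $\la_1=\dots=\la_k$ on $\overline\Omega$. Thus $\p\Omega$ is totally umbilic. As $k\ge2$, its components are round spheres.

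Fix one component, and let $Y$ be a Killing field of $\Sp^n$ which vanishes at its center. Then $Yg$ solves the same equation as $g$ and has zero Cauchy data on that component. By Holmgren's theorem and analyticity, $Yg=0$ in $\Omega$. A flow line of $Y$ starting in $\Omega$ cannot reach $\p\Omega$, because $g$ is a positive constant along it. So $\Omega$ and $g$ are rotationally symmetric.

The eigenvalues of $A$ are now $g''+g$ and $\la=g-g'\tan\theta$, the latter with multiplicity $k\ge 2$. Hence $\la>0$ and $g''+g=-k\la$. It follows that $\la'=n\la\tan\theta$, so $\la=c\cos^{-n}\theta$ with $c>0$. In particular $\overline\Omega$ contains neither pole, and $\Omega$ is a band.

Suppose that $g'(\theta_\pm)=\mp1$, and write $\theta_\pm=\theta_*\pm b$. Integrating $g''+g=-k\la$ against $\sin(\theta-\theta_*)$ gives
\[
0=\int_0^b\big(\cos^{-n}(\theta_*+t)-\cos^{-n}(\theta_*-t)\big)\sin t\,dt .
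\]
The integrand has the sign of $\theta_*$, so $\theta_*=0$. Being the first eigenfunction of a symmetric band, $g$ is even. So it is a multiple of the solution of \eqref{ode} with $m=N$, and $rg=U_N$.
\end{proof}

\subsection{Proof of Theorem C}
By Proposition \ref{prop-lor}, $A$ is Lorentzian in $\Omega$. On $\p\Omega$ its tangential eigenvalues are positive multiples of the principal curvatures of $\p K_i$. Since $\tr A=0$, it is Lorentzian there as well, and $A(\nu,\nu)<0$. Proposition \ref{prop-rigid} applies. \qed

\subsection{Strict convexity of the free boundary}
When the slope is the same on all of $\p\Omega$, no assumption at the boundary is needed.

\begin{lem}\label{lem-hopf}
Suppose that $|\na g|=1$ on $\p\Omega$ and that $A$ is Lorentzian in the open set $\Omega$. Then $rg=U_N$ after a rotation.
\end{lem}

\begin{proof}
The function $F=\frac12(g^2+|\na g|^2)$ is constant on $\p\Omega$. It satisfies $\na F=A\na g$ and $\Delta F=|A|^2>0$. By Hopf's lemma, $A(\nu,\nu)=\p_\nu F<0$. Thus $-\mu$ is a simple negative eigenvalue on $\overline\Omega$, and \eqref{de} holds up to the boundary. Let $\la\ge0$ be the least eigenvalue of $A$ on $e^\perp$. In view of Proposition \ref{prop-rigid}, we only have to show that $\la>0$ on $\p\Omega$.

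We claim that
\begin{equation}\label{visc}
\Delta\la\le n\la+C|\na\la|\quad\text{in }\Omega
\end{equation}
in the viscosity sense, where $C$ depends on $\max|\na A|$ and $\min\mu$. Let a smooth function $\psi$ touch $\la$ from below at $\sigma\in\Omega$, where $\la=\la_1$. Choose a local section $W$ of $e^\perp$ such that at $\sigma$
\[
W=e_1,\qquad\na_cW=-\sum_{j\ge2}\frac{A_{1jc}}{\la_j}e_j+\frac{A_{01c}}{\mu+\la_1}e .
\]
The last term is dictated by \eqref{de}, and the others can be prescribed freely. The function $(A-\psi I)(W,W)$ is nonnegative and vanishes at $\sigma$. Its gradient is zero there, so $A_{11c}=\na_c\psi$. Its Laplacian is nonnegative there, so by \eqref{simons}
\begin{align*}
\Delta\psi&\le n\la+\sum_{j\ge2,\,c}\Big(\frac{2(\la_j-\la_1)}{\la_j^2}-\frac4{\la_j}\Big)A_{1jc}^2+\sum_c\frac{2A_{01c}^2}{\mu+\la_1}\\
&\le n\la-2\sum_{j\ge2}\frac{A_{1j0}^2+A_{1jj}^2}{\la_j}+\frac2\mu\sum_cA_{01c}^2 .
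\end{align*}
In the last sum, the terms with $c=j\ge2$ are absorbed because $\la_j\le\mu$. For $c=1$ we have $A_{011}^2\le C|\na\psi|$. For $c=0$,
\[
A_{001}^2=\Big(\na_1\psi+\sum_{j\ge2}A_{1jj}\Big)^2\le C|\na\psi|+\mu\sum_{j\ge2}\frac{A_{1jj}^2}{\la_j}.
\]
This proves \eqref{visc}.

Suppose that $\la(\sigma_0)=0$ for some $\sigma_0\in\p\Omega$, and let $\sigma_t$ be the inward normal geodesic. Since $\la>0$ in $\Omega$, inequality \eqref{visc} and the usual Hopf barrier give $\la(\sigma_t)\ge ct$ for small $t$, with $c>0$. On the other hand, let $W_t$ be a smooth unit section of $e^\perp$ along $\sigma_t$ with $AW_0=0$. By \eqref{bdry} the derivative of $A(W_t,W_t)$ vanishes at $t=0$. Hence $\la(\sigma_t)\le A(W_t,W_t)=O(t^2)$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem B}
If $\Omega$ is homeomorphic to $\Sp^{n-1}\times(0,1)$, then its complement is disconnected by Alexander duality. So we assume only the latter.

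Since $A=d\X$ is invertible and trace-free, it has a constant number $q\ge1$ of negative eigenvalues in $\Omega$. Suppose that $q\ge2$. Then $\na^2g=A-gI$ has at least two negative eigenvalues everywhere in $\Omega$. There are no critical points near $\p\Omega$. So a small perturbation of $g$, compactly supported in $\Omega$, is a positive Morse function whose critical points all have index at least two. Hence $\Sp^n$ is obtained from $\Sp^n\setminus\Omega$ by attaching handles of index at least two. Such handles do not change the number of components, which contradicts our assumption. Therefore $q=1$, and Lemma \ref{lem-hopf} completes the proof. \qed

\section{Proof of Theorem A}
By a \emph{stationary cone} we mean a variational solution $(w,\chi)$ in $\R^N$, as defined in the Appendix, with $w\not\equiv0$ homogeneous of degree one. Its \emph{link} is $\Sp^n\cap\{w>0\}$. The Weiss energy $\mathcal W$ and the density $\Theta$ are defined in Proposition \ref{prop-weiss}. We first record two standard facts.

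\begin{lem}\label{lem-comp}
Let $w_1,w_2\ge0$ be nonzero Lipschitz functions, homogeneous of degree one and harmonic where they are positive. If $\{w_1>0\}\subset\{w_2>0\}$ and the latter set is connected, then $w_1$ is a multiple of $w_2$.
\end{lem}

\begin{proof}
The restriction of $w_2$ to $\Omega=\Sp^n\cap\{w_2>0\}$ is a positive Dirichlet eigenfunction. So the first eigenvalue of $\Omega$ is $n$, and it is simple. The restriction of $w_1$ lies in $H^1_0(\Omega)$ and has Rayleigh quotient $n$.
\end{proof}

\begin{lem}\label{lem-nondeg}
Let $(w,\chi)$ be a stationary cone which is not of the form $\alpha|x\cdot\nu|$. Then $\{w>0\}$ is connected and $\frac12\le\Theta<1$ on $\p\{w>0\}$. No blow-up of $w$ at a free boundary point vanishes identically.
\end{lem}

\begin{proof}
By homogeneity, $\mathcal W(0,r)$ is independent of $r$ and equals the mean of $\chi$ over $B_r$. It also equals $\lim_{r\to\infty}\mathcal W(x,r)$ for every $x$.

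Suppose that $\chi=1$ a.e. Then $\mathcal W(x,\cdot)\equiv1$ for every zero $x$ of $w$. So $w$ is homogeneous about $x$, and hence invariant in the direction $x$. Thus $\{w=0\}$ is a linear subspace. If its codimension were at least two, then $w\ge0$ would be harmonic in $\R^N$ with $w(0)=0$, which is impossible. So it is a hyperplane, and \eqref{stat} gives $w=\alpha|x\cdot\nu|$. This was excluded.

Therefore $\Theta(x)\le\mathcal W(0,1)<1$ at all zeros of $w$, and the link does not have full measure. Each component of the link has first eigenvalue $n$. By the Faber--Krahn inequality it fills at least half of the sphere, so there is only one component.

Free boundary points touched by a ball contained in $\{w>0\}$ are dense in $\p\{w>0\}$, and at these points $\Theta\ge\frac12$. By upper semicontinuity, $\Theta\ge\frac12$ on the whole free boundary. Finally, if a blow-up $(w_0,\chi_0)$ had $w_0\equiv0$, then $\chi_0$ would be constant by \eqref{stat}. This would give $\Theta\in\{0,1\}$.
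\end{proof}

\begin{prop}\label{prop-class}
Let $(w,\chi)$ be a stationary cone in $\R^N$, $N\ge2$, such that $\{w=0\}$ is the union of two convex sets. Then, after a rotation, $w$ is $x_1^+$, or $\alpha|x_1|$, or $U_m(x_1,\dots,x_m)$ with $3\le m\le N$.
\end{prop}

\begin{proof}
We may assume that $w$ is not a wedge, so that Lemma \ref{lem-nondeg} applies. Observe also that a stationary cone of the form $\alpha x_1^+$ has $\alpha=1$. Indeed, \eqref{stat} gives $\chi=1-\alpha^2$ in $\{x_1<0\}$, and $\chi$ takes only the values $0$ and $1$.

We argue by induction on $N$. If $N=2$, the link is an arc of length $\pi$, and $w=x_1^+$. Let $N\ge3$. Passing to closed conical hulls, we write $\{w=0\}=C_1\cup C_2$ with closed convex cones $C_i$. Put $\Gamma=\p\{w>0\}\setminus\{0\}$ and $\Gamma_i=\Gamma\cap C_i$.

\smallskip
\textbf{Case 1: there is a point $x_0\in\Gamma_1\cap\Gamma_2$.} Let $w_0$ be a blow-up of $w$ at $x_0$. It is a stationary cone, invariant in the direction $x_0$. Since $x_0+C_i\subset C_i$ for both $i$, the function $w_0$ vanishes on $C_1\cup C_2$. By Lemma \ref{lem-comp}, $w$ is a multiple of $w_0$. So $w$ is invariant in the direction $x_0$, and by \eqref{stat} so is $\chi$. The restriction to $x_0^\perp$ is a stationary cone whose zero set is the union of two convex sets, and the induction hypothesis applies.

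\smallskip
\textbf{Case 2: $\Gamma_1\cap\Gamma_2=\emptyset$.} We first show that $\Gamma$ is smooth. Let $x_0\in\Gamma_i$. Near $x_0$ the zero set of $w$ coincides with $C_i$, which has nonempty interior because $\Theta(x_0)<1$. Let $T$ be the tangent cone of $C_i$ at $x_0$. Its complement is connected and contains an open half-space. Any blow-up $w_0$ at $x_0$ is nonzero, vanishes on $T$, and is harmonic outside $T$. So $\{w_0>0\}=\R^N\setminus T$. By Lemma \ref{lem-comp}, $T$ is a half-space and $w_0=(x\cdot\nu)^+$, where $\nu$ is the outer normal of $T$. Consequently
\[
w(x)=\big((x-x_0)\cdot\nu\big)^++o(|x-x_0|)\qquad\text{at every }x_0\in\Gamma .
\]
Thus $w$ is a viscosity solution of the one-phase problem in $\R^N\setminus\{0\}$, and its free boundary is flat at each point. By Proposition \ref{prop-known}(i), $\Gamma$ is smooth and $w$ is a classical solution.

The argument also shows that $\Gamma_i$ is open and closed in $\p C_i\setminus\{0\}$. If $\Gamma_i\neq\emptyset$, the latter set is connected because $N\ge3$, so $\Gamma_i=\p C_i\setminus\{0\}$.

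Suppose that one of the sets $\Gamma_i$ is empty, say $\Gamma_2$. Then $\{w>0\}=\R^N\setminus C_1$ contains a half-space, and $w=x_1^+$ by Lemma \ref{lem-comp}.

Suppose finally that both are nonempty. The connected set $C_2\setminus\{0\}$ misses $\p C_1\setminus\{0\}=\Gamma_1$, and it is not contained in $C_1$. Hence $C_1\cap C_2=\{0\}$. Moreover, neither cone contains a line. For if $C_1$ did, it would equal its tangent cone at a nonzero point of that line, which is a half-space. Lemma \ref{lem-comp} would then give $\{w=0\}=C_1$.

If $N=3$, the link is a smooth annulus, and $w=U_3$ by Proposition \ref{prop-known}(iii). If $N\ge4$, Proposition \ref{prop-lor} shows that $A$ is Lorentzian in the link, and Lemma \ref{lem-hopf} gives $w=U_N$.
\end{proof}

We can now prove Theorem A. The functions (1)--(4) clearly have the stated property. For the converse, let $\chi$ be as in Proposition \ref{prop-limit}. Since $u_0\not\equiv0$ is subharmonic and $u_0(0)=0$, it is positive somewhere. If it is also negative somewhere, then $u_0=\alpha x_1^+-\bar\alpha x_1^-$ by Proposition \ref{prop-known}(ii), and \eqref{stat} gives $\alpha^2-\bar\alpha^2=1$. Otherwise $(u_0,\chi)$ is a stationary cone, and Proposition \ref{prop-class} applies. The bound on the slope of a wedge is part of Proposition \ref{prop-limit}. \qed

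\section{Appendix}
We state here the known results used above, with the normalization $2M=1$. A \emph{variational solution} is a pair $(w,\chi)$ with the following properties. The function $w\ge0$ is Lipschitz and harmonic in $\{w>0\}$. The function $\chi$ takes the values $0$ and $1$, and $\chi=1$ a.e.\ in $\{w>0\}$. Finally,
\begin{equation}\label{stat}
\int(|\na w|^2+\chi)\dv\xi-2\na w\cdot D\xi\,\na w=0\qquad\text{for all }\xi\in C_0^\infty(\R^N;\R^N).
\end{equation}

\begin{prop}\label{prop-limit}
Let $u_0$ be a blow-up of a limit of \eqref{pde}. Then $u_0$ is Lipschitz, subharmonic, homogeneous of degree one, and harmonic in $\{u_0\neq0\}$. It satisfies \eqref{stat} with a $\{0,1\}$-valued function $\chi$ which equals $1$ a.e.\ in $\{u_0>0\}$ and $0$ a.e.\ in $\{u_0<0\}$. If $u_0=\alpha|x_1|$, then $\alpha\le1$.
\end{prop}

\begin{proof}
See \cite[Theorem A and Appendix]{K}, \cite[Lemmas 3.1, 3.2 and Proposition 5.3]{CLW} and \cite{W}. We recall how $\chi$ is obtained. The function $u_0$ is the limit, locally uniformly and in $H^1_{loc}$, of uniformly Lipschitz solutions of $\Delta v_j=\beta_{\delta_j}(v_j)$ with $\delta_j\to0$. The right hand sides are bounded in $L^1_{loc}$. So the functions $\chi_j=M^{-1}\int_0^{v_j/\delta_j}\beta$ are bounded in $BV_{loc}$, and a subsequence converges in $L^1_{loc}$ to some $\chi$. Since $\beta>0$ in $(0,1)$, the set $\{\eta<\chi_j<1-\eta\}$ has locally measure $O(\delta_j)$ for each $\eta>0$. Hence $\chi\in\{0,1\}$ a.e. The domain variation identity for $v_j$ passes to the limit and gives \eqref{stat}.
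\end{proof}

\begin{prop}[Weiss; see {\cite[Section 3]{KW}}]\label{prop-weiss}
Let $(w,\chi)$ be a variational solution and let $w(x)=0$. Then
\[
\mathcal W(x,r)=\frac1{|B_r|}\Big(\int_{B_r(x)}(|\na w|^2+\chi)-\frac1r\int_{\p B_r(x)}w^2\Big)
\]
is nondecreasing in $r$, and it is constant if and only if $w$ is homogeneous of degree one about $x$. The limit $\Theta(x)=\mathcal W(x,0+)$ is the Lebesgue density of $\{\chi=1\}$ at $x$, and it is upper semicontinuous on $\{w=0\}$. Every blow-up sequence at $x$ has a subsequence converging to a variational solution $(w_0,\chi_0)$, with $w_0$ homogeneous of degree one. The convergence is locally uniform for $w$ and in $L^1_{loc}$ for $\chi$.
\end{prop}

\begin{prop}\label{prop-known}
The following statements hold.
\begin{itemize}
\item[(i)] \textup{(\cite{DS,KN})} There is $\eta(N)>0$ with the following property. Let $w\ge0$ be a viscosity solution in $B_1$ of $\Delta w=0$ in $\{w>0\}$ and $|\na w|=1$ on $\p\{w>0\}$. If $(x_1-\eta)^+\le w\le(x_1+\eta)^+$, then in $B_{1/2}$ the free boundary is analytic and $w$ is smooth up to it.
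\item[(ii)] \textup{(\cite{ACF}, \cite[Theorem 2.9]{PSU})} Let $w_+,w_-\ge0$ be nonzero continuous subharmonic functions in $\R^N$, homogeneous of degree one, with $w_+w_-=0$. Then, after a rotation, $w_\pm$ are multiples of $x_1^\pm$.
\item[(iii)] \textup{(\cite{PZ})} Let $\Omega\subset\Sp^2$ be a smooth annulus, and let $g$ solve \eqref{eig} with $|\na g|=1$ on $\p\Omega$. Then $rg=U_3$ after a rotation.
\end{itemize}
\end{prop}

\end{document}
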